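# The Rectilinear Crossing Number Parameterized by Vertex Cover: Tractability and Its Exact Price

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of computing the rectilinear crossing number, i.e., the fewest crossings in a straight-line drawing of a graph, when the parameter is the vertex cover number $k$. On the positive side, we give an algorithm with running time $2^{2^{O(k)}}+O(n+m)$. It rests on a quantitative version of a cloning argument devised for geometric thickness, and it extends to drawings with several layers. On the negative side, we prove that the problem is NP-hard already on bipartite graphs with $k=O(\log n)$. Under the Exponential Time Hypothesis, the doubly exponential dependence on $k$ is therefore optimal, and there is no kernel of size $2^{o(k)}$. These lower bounds also hold for the ordinary crossing number.

## 1 Introduction

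The *rectilinear crossing number* $\overline{\mathrm{cr}}(G)$ of a graph $G$ is the minimum number of crossing pairs of edges in a drawing of $G$ whose edges are line segments. If edges may be arbitrary curves, one obtains the *crossing number* $\mathrm{cr}(G)$. Both are among the oldest measures of non-planarity; see Schaefer's survey [23].

The two numbers can be far apart. Bienstock and Dean [4] constructed graphs with crossing number four and arbitrarily large rectilinear crossing number. They also differ computationally. The crossing number is NP-complete [11], even on graphs of constant pathwidth [16], whereas the rectilinear crossing number is $\exists\mathbb R$-complete [3,22].

For the crossing number, Hliněný and Sankaran [17] identified a structural parameter that gives tractability even when there are many crossings: the problem is fixed-parameter tractable in the vertex cover number. Their algorithm optimizes over drawings with curved edges and does not compute $\overline{\mathrm{cr}}$. Recent parameterized results on straight-line drawings concern geometric thickness [8], few crossings per edge [9], and partially predrawn graphs [14].

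This leaves two questions. Is the rectilinear crossing number fixed-parameter tractable in the vertex cover number? And, for either crossing number, how fast must the running time grow with this parameter? To our knowledge, neither an XP algorithm for the first question nor a doubly exponential lower bound for the second has been given. We answer the first question positively and match the answer with a lower bound that applies to both crossing numbers.

### 1.1 Contributions

Our starting point is the kernel for geometric thickness due to Depian, Fink, Firbas, Ganian and Nöllenburg [8]. They cut the plane into cells by the lines through pairs of cover vertices. If two vertices with the same neighbors and edge colors share a cell in a drawing without monochromatic crossings, then any number of further clones can be inserted.

We turn this criterion into an exact count. The number of crossings between two clones in a cell depends only on how the line through them splits the cover. This applies to the *$\ell$-colored crossing number* $\overline{\mathrm{cr}}_\ell(G)$, the minimum number of monochromatic crossings over all straight-line drawings of $G$ and all colorings of its edges with $\ell$ colors (see [2] for $\ell=2$). Note that $\overline{\mathrm{cr}}_1=\overline{\mathrm{cr}}$.

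**Theorem 1.** *Let $G$ have $n$ vertices, $m$ edges and vertex cover number $k$. Then $\overline{\mathrm{cr}}(G)$ can be computed in time $2^{2^{O(k)}}+O(n+m)$. More generally, $\overline{\mathrm{cr}}_\ell(G)$ can be computed in time $2^{2^{O(k\log(\ell+1))}}+O(n+m)$.*

Since $\overline{\mathrm{cr}}_\ell(G)=0$ for $\ell\ge k$, the colored problem is fixed-parameter tractable in $k$ alone. Deciding whether its value is zero is the geometric thickness problem of [8].

The outline of the algorithm, clustering followed by integer quadratic programming, is that of Hliněný and Sankaran [17]. Clustering was used earlier by Christian, Richter and Salazar [6], and duplicating points along halving lines is a standard tool for straight-line drawings of complete graphs [1]. The cells are what allow us to handle colors and to work with only $2^{O(k)}$ clusters when $\ell=1$.

The proof also shows that rectilinear crossing numbers of joins eventually obey a formula. Let $H\vee\overline{K_n}$ be obtained from a graph $H$ by adding $n$ independent vertices adjacent to all of $H$.

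**Corollary 2.** *Given $H$ and $\ell$, one can compute integers $n_0,\pi$ and polynomials $f_0,\dots,f_{\pi-1}$ of degree at most two such that $\overline{\mathrm{cr}}_\ell(H\vee\overline{K_n})=f_{n\bmod\pi}(n)$ for all $n\ge n_0$.*

For example, for fixed $a$ and $b$, a finite computation decides whether the formula conjectured for $\overline{\mathrm{cr}}(K_{a,b,n})$ in [12] holds for all $n$.

Our second and more involved result uses the same count in the opposite direction. If two vertices are only *almost* clones, then minimizing their crossings restricts the direction of the segment joining them. Logarithmically many cover vertices turn out to suffice for encoding satisfiability by such restrictions.

**Theorem 3.** *Given a 3-CNF formula $\varphi$, one can construct in polynomial time an integer $Q$ and a bipartite graph $G$ with at least $|\varphi|$ vertices and vertex cover number $O(\log|\varphi|)$ such that:*

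- *if $\varphi$ is satisfiable, then $\overline{\mathrm{cr}}(G)\le Q$;*
- *if $\varphi$ is unsatisfiable, then $\mathrm{cr}(G)>Q$.*

Here $|\varphi|$ is the number of literal occurrences in $\varphi$.

**Corollary 4.** *Computing $\overline{\mathrm{cr}}$ and computing $\mathrm{cr}$ are NP-hard on $n$-vertex graphs with vertex cover number $k=O(\log n)$. Unless the Exponential Time Hypothesis fails, neither problem can be solved in time $2^{2^{o(k)}}n^{O(1)}$, and neither has a kernel of size $2^{o(k)}$.*

Doubly exponential lower bounds of this kind are known for Edge Clique Cover [7] and for some metric graph problems [10]. From those works we borrow the idea of addressing objects by binary strings. The kernel lower bound of Hliněný and Derňár [15] concerns a different parameter, the number of crossings.

### 1.2 Preliminaries

Graphs are finite and simple, and $[p]=\{1,\dots,p\}$. In a straight-line drawing, the vertices are in *general position*: no three are collinear. The *order type* of a point set records the orientation of each triple, and it determines which segments cross.

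**Observation 5.** *A sufficiently small perturbation of finitely many points preserves the orientation of every non-collinear triple.*

We use the standard facts that $\mathrm{cr}(G)\le\overline{\mathrm{cr}}(G)$ and that adjacent edges do not cross in a drawing with $\mathrm{cr}(G)$ crossings. The decision version of our problem is the following.

> **Rectilinear Crossing Number**
>
> **Input:** A graph $G$ and an integer $Q$.
>
> **Question:** Is $\overline{\mathrm{cr}}(G)\le Q$?

The *Exponential Time Hypothesis* (ETH) [18] implies that 3-SAT on $\nu$ variables cannot be solved in time $2^{o(\nu)}$. We also rely on two algorithms.

- **Renegar [21].** Solvability over $\mathbb R$ of $s\ge2$ polynomial inequalities in $r$ variables, of constant degree and with bounded integer coefficients, can be decided in time $s^{O(r)}$. In particular, one can test in time $2^{O(p\log p)}$ whether given orientations of the triples of $p$ elements form an order type.
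- **Kannan [19].** An integer linear program with $r$ variables and encoding length $L$ can be solved in time $r^{O(r)}L^{O(1)}$.

## 2 Parameterizing by the Vertex Cover Number

We prove Theorem 1 in three steps. First, two clones in a cell cross at least as often as either would cross a well-placed nearby copy of itself. Second, an averaging argument replaces all clones in a cell by copies of one of them. Some optimal drawing is therefore described by a small template and a list of multiplicities. Third, we try all templates and optimize the multiplicities.

Let $S$ be a vertex cover consisting of the endpoints of a maximal matching. It has at most twice the minimum size, so we may write $k=|S|$. We assume $1\le\ell<k$, since otherwise the answer is zero. Put $I=V(G)\setminus S$. In this section, a *drawing* is a straight-line drawing with an edge coloring in $[\ell]$, and only monochromatic crossings are counted.

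***Counting Crossings within a Cell.***

**Definition 6.** Fix a drawing. The *type* of $v\in I$ is the map $\tau_v\colon S\to\{0,\dots,\ell\}$ that sends $a$ to the color of $va$, or to $0$ if $va$ is not an edge. Vertices of equal type are *clones*. The *cells* are the connected components of the complement of the lines through two vertices of $S$.

There are at most $1+\binom k2+\binom{\binom k2}{2}\le k^4$ cells.

Let $\gamma$ be the number of crossings within $G[S]$. Let $\alpha(v)$ count the crossings of edges at $v\in I$ with edges of $G[S]$, and let $\beta(v,w)$ count the crossings of edges at $v$ with edges at $w$. The drawing then has

$$\gamma+\sum_{v\in I}\alpha(v)+\sum_{\{v,w\}\subseteq I}\beta(v,w) \tag{1}$$

crossings.

**Definition 7.** For a type $\tau$ and a line $L$ avoiding $S$, let $\sigma_\tau(L)$ be the number of pairs $\{a,b\}\subseteq S$ that lie on the same side of $L$ and satisfy $\tau(a)=\tau(b)\ne0$. The *cloning cost* $\sigma(v)$ of $v\in I$ is the minimum of $\sigma_{\tau_v}(L)$ over all lines $L$ through $v$ that avoid $S$.

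The cloneability criterion of [8] corresponds to the case $\sigma(v)=0$.

**Lemma 8.** *Let $v,w$ be clones of type $\tau$ in the same cell, and let $L$ be the line through them. Then $\beta(v,w)=\sigma_\tau(L)\ge\max\{\sigma(v),\sigma(w)\}$.*

*Proof.* Consider distinct $a,b\in S$ with $\tau(a)=\tau(b)\neq0$. This pair accounts for two possible crossings, $va$ with $wb$ and $vb$ with $wa$. If $L$ separates $a$ from $b$, neither occurs.

Otherwise, $vw$ is a side of the convex hull of $\{v,w,a,b\}$. So is $ab$, because $v$ and $w$ share a cell. A triangle has no two disjoint sides, so the hull is a quadrilateral with opposite sides $vw$ and $ab$. Its diagonals give exactly one of the two crossings.

This proves the equality. The inequality holds because $L$ passes through both $v$ and $w$. ∎

***Reducing to Templates.*** A *template* is a drawing of a graph obtained from $G[S]$ by adding a set $R$ of vertices whose neighbors lie in $S$. The quantities $\gamma,\alpha,\beta,\sigma$ are defined for it as above.

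For $X\subseteq S$, let $n_X$ be the number of vertices of $I$ with neighborhood $X$. A vector $x\in\mathbb Z_{\ge0}^R$ is *feasible* if $\sum_{r:\,N(r)=X}x_r=n_X$ for every $X\subseteq S$. Its *cost* is

$$q(x)=\gamma+\sum_{r\in R}\alpha(r)x_r+\sum_{\{r,r'\}\subseteq R}\beta(r,r')x_rx_{r'}+\sum_{r\in R}\sigma(r)\binom{x_r}{2}.$$

**Lemma 9.** *For every template and every feasible $x$, the graph $G$ has a drawing with $q(x)$ crossings.*

*Proof.* For each $r\in R$, choose a line $L_r$ through $r$ that attains $\sigma(r)$. Replace $r$ by $x_r$ copies of type $\tau_r$, placed on $L_r$ very close to $r$. Then perturb the copies into general position. By feasibility, the result is a drawing of $G$.

By Observation 5, every triple containing at most one copy of each $r$ is oriented as in the template. Hence each copy of $r$ lies in the cell of $r$, has $\alpha(r)$ crossings with $G[S]$, and has $\beta(r,r')$ crossings with each copy of $r'\ne r$.

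If the perturbation is small enough, the line through two copies of $r$ splits $S$ as $L_r$ does. By Lemma 8, these two copies have $\sigma(r)$ crossings. Now apply (1). ∎

Set $p=(\ell+1)^kk^4$.

**Lemma 10.** *Some template with $|R|\le p$ has a feasible vector $x^*$ with positive entries and $q(x^*)=\overline{\mathrm{cr}}_\ell(G)$.*

*Proof.* Take an optimal drawing and partition $I$ by type and cell into at most $p$ nonempty classes. From each class $Z$, choose a representative $r$ uniformly and independently at random, and set $x^*_r=|Z|$. Together with $S$, the representatives form a template for which $x^*$ is feasible.

Compare the expectation of $q(x^*)$ with (1). The $\alpha$-terms agree in expectation, and so do the $\beta$-terms between distinct classes. The remaining contribution of a class $Z$ has expectation

$$\binom{|Z|}{2}\frac1{|Z|}\sum_{v\in Z}\sigma(v)=\sum_{\{v,w\}\subseteq Z}\frac{\sigma(v)+\sigma(w)}2\le\sum_{\{v,w\}\subseteq Z}\beta(v,w),$$

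by Lemma 8. So some choice gives $q(x^*)\le\overline{\mathrm{cr}}_\ell(G)$. Lemma 9 gives the reverse inequality. ∎

***Deriving the Algorithm.*** The function $q$ need not be convex. We linearize it by guessing differences of partial derivatives, a special case of Lokshtanov's approach to integer quadratic programming [20].

Fix a template. Let $B$ be the symmetric matrix with diagonal entries $\sigma(r)$ and off-diagonal entries $\beta(r,r')$. Its entries lie in $[0,k^2]$. The gradient of $q$ is

$$g(x)=\alpha-\tfrac12\sigma+Bx.$$

Group the vertices of $R$ by neighborhood, fix one vertex in each group, and let $\rho(r)$ be the fixed vertex in the group of $r$. Call a vector $\eta\in(\frac12\mathbb Z\cap[-k^2,k^2])^R$ a *guess*. Let $P_\eta$ be the set of feasible $x$ with

$$g_r(x)-g_{\rho(r)}(x)=\eta_r\quad\text{for all }r\in R.$$

**Lemma 11.** *On each set $P_\eta$, the function $q(x)-\eta\cdot x$ is constant. Moreover, the vector $x^*$ of Lemma 10 lies in $P_\eta$ for some guess $\eta$.*

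*Proof.* Let $x,x'\in P_\eta$. Since $q$ is quadratic,

$$q(x')-q(x)=\tfrac12\bigl(g(x)+g(x')\bigr)\cdot(x'-x).$$

Both gradients differ from $\eta$ by a vector that is constant on each group, and $x'-x$ sums to zero on each group. So the right-hand side equals $\eta\cdot(x'-x)$.

For the second claim, let $d=e_r-e_{\rho(r)}$, where $e_r$ denotes a unit vector. Both $x^*+d$ and $x^*-d$ are feasible because $x^*$ is positive. By Lemma 9 and optimality,

$$0\le q(x^*\pm d)-q(x^*)=\pm g(x^*)\cdot d+\tfrac12d^{\mathsf T}Bd.$$

Hence the half-integer $g(x^*)\cdot d$ has absolute value at most $\frac12d^{\mathsf T}Bd\le k^2$. ∎

**Theorem 1 (restated).** *The number $\overline{\mathrm{cr}}_\ell(G)$ can be computed in time $2^{2^{O(k\log(\ell+1))}}+O(n+m)$.*

*Proof.* The cover $S$ and the nonzero numbers $n_X$ can be found in linear time by partition refinement.

The function $q$ of a template is determined by its graph, its coloring and its order type. This is clear for $\gamma,\alpha,\beta$. For $\sigma(r)$, observe that the partitions of $S$ by lines through $r$ are exactly those obtained from a line $ra$, with $a\in S$, by assigning $a$ to either side.

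We enumerate all graphs, colorings and triple orientations with $|R|\le p$, and discard the orientations that are not order types. For each remaining template and each guess $\eta$, we minimize $\eta\cdot x$ over $P_\eta$ with Kannan's algorithm. If $P_\eta$ is nonempty, we evaluate $q$ at the minimizer. We return the smallest value found.

By Lemma 9, no value found is below $\overline{\mathrm{cr}}_\ell(G)$. By Lemmas 10 and 11, one of them equals it.

There are $2^{p^{O(1)}}$ branches, each taking time $2^{p^{O(1)}}(\log n)^{O(1)}$. The inequality $ab\le a^2+b^2$ bounds the total by $2^{p^{O(1)}}+O(n+m)$. ∎

*Proof of Corollary 2.* We may assume that $H$ is nonempty. Take $S=V(H)$; Lemmas 8–11 hold for any vertex cover and any $\ell$. The finitely many templates and guesses do not depend on $n$.

For each of them, the lexicographically first minimizer of $\eta\cdot x$ over $P_\eta$ is a partial function of $n$ definable in Presburger arithmetic. Presburger-definable sets are effectively semilinear [13]. Thus, for large $n$ in each residue class modulo a computable period, this function is either undefined or affine.

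Substituting into $q$ gives polynomials in $n$ of degree at most two. Among finitely many polynomials, one is smallest from a computable point on. ∎

## 3 A Matching Lower Bound

The reduction behind Theorem 3 places many almost-clones inside a rigid frame. We choose $Q$ so that every pair of them must have as few crossings as that pair permits. This forces the direction between the two vertices into one of several prescribed ranges.

We first isolate these restrictions in an intermediate problem. We then translate it into crossings, and finally encode 3-SAT in it with logarithmically many ranges.

### 3.1 Restricting Directions

**Definition 12.** A *direction system* consists of a finite set $P$ and a list of $h\ge1$ *tests* $(U_1,W_1),\dots,(U_h,W_h)$, each a pair of disjoint subsets of $P$. The first $h_0$ tests are *right tests* and the others are *left tests*. An ordered pair $(u,v)$ *passes* test $i$ if $u\in U_i$ and $v\in W_i$.

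We need a geometric and a combinatorial notion of a solution.

**Definition 13.** A *realization* consists of a placement of $P$ in the plane at distinct heights, together with pairwise disjoint closed intervals of angles $K_1<\dots<K_h$. The intervals lie in $(0,\pi/2)$ for right tests and in $(\pi/2,\pi)$ for left tests. Whenever $v$ is higher than $u$, the direction from $u$ to $v$ must lie in $K_i$ for some test $i$ passed by $(u,v)$.

An *ordering* is a pair of linear orders $<_x,<_y$ on $P$ with the following property. Whenever $u<_yv$, the pair $(u,v)$ passes a right test if $u<_xv$, and a left test if $v<_xu$.

We will show that realizations give good straight-line drawings, and that good drawings with arbitrary curves give orderings.

### 3.2 From Tests to Crossings

***The Graph.*** Fix a direction system and put $D=4h+2$. We arrange $2D$ *slots*, numbered modulo $2D$, in counterclockwise order. A *single* slot holds one terminal, numbered $0$. A *double* slot holds two terminals, numbered $0$ and $1$ in counterclockwise order.

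The slots $1,\dots,D$ are, in this order:

- one single slot;
- a block of four double slots for each right test;
- one single slot, whose number we denote by $t^*$;
- a block of four double slots for each left test.

The slots $D+1,\dots,2D$ are single.

Each $u\in P$ becomes a vertex adjacent to exactly one terminal $z_t(u)$ of each slot $t$. In the block of test $i$, the four values $z_t(u)$ are

$$\mathbf 1_{W_i}(u),\qquad 1-\mathbf 1_{U_i}(u),\qquad 1-\mathbf 1_{W_i}(u),\qquad \mathbf 1_{U_i}(u). \tag{2}$$

They sum to $2$ for every $u$. Let $g_i$ be the number of the second slot of this block.

For distinct $u,v\in P$, let $w(u,v)$ be the number of slots with $z_t(u)>z_t(v)$. Since the sums in (2) are constant, $w(u,v)=w(v,u)$. Define

$$Q(u,v)=D(D-1)+w(u,v)-2,\qquad Q=\sum_{\{u,v\}\subseteq P}Q(u,v).$$

To build the frame, join the terminals into a cycle in their cyclic order. Add a second copy of this cycle and join each terminal to its copy, which gives a prism. Finally, use the standard device of replacing each prism edge by a *bundle* of $2Q+1$ internally disjoint paths of length two.

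The resulting graph $G$ is bipartite and has polynomial size. The terminals and their copies form one side, which has $O(h)$ vertices.

***The Cost of a Pair.*** Suppose the terminals lie in order on the boundary of a disk. Suppose also that the edges at $u$ and $v$ are drawn inside the disk, and that adjacent edges do not cross.

The edges at $v$ cut the disk into $2D$ *sectors*. Sector $g$ lies between the edges to slots $g$ and $g+1$. Suppose that $u$ lies in sector $g$ of $v$.

The terminal of $u$ in slot $t$ lies on the boundary of

- sector $t-1$ only, if $z_t(u)<z_t(v)$;
- sector $t$ only, if $z_t(u)>z_t(v)$;
- both sectors, if $z_t(u)=z_t(v)$.

Each crossing with an edge at $v$ moves us by one step in the cyclic order of the sectors. Hence, for $j\in[D]$, the edge from $u$ to slot $t$ crosses the edges at $v$ at least

$$\begin{cases}j-1+[z_t(u)>z_t(v)]&\text{if }t=g+j,\\ j-1+[z_t(u)<z_t(v)]&\text{if }t=g+1-j\end{cases} \tag{3}$$

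times. Here a bracket equals $1$ if its condition holds and $0$ otherwise. Let $f_{u,v}(g)$ be the sum of the bounds (3) over all $2D$ slots.

**Lemma 14.** *We have $f_{u,v}(g)\ge Q(u,v)$ for every $g$. Equality holds if and only if, for some $i$, either $g=g_i$ and $(v,u)$ passes test $i$, or $g=g_i+D$ and $(u,v)$ passes test $i$.*

*Proof.* Put $d_t=z_t(u)-z_t(v)$. For $g\in[D]$, let $A_g=d_1+\dots+d_g$. Only slots in $[D]$ have $d_t\ne0$. Exactly $w(u,v)$ of them have $d_t=1$, and equally many have $d_t=-1$. Summing (3), we obtain for $g\in[D]$

$$f_{u,v}(g)=D(D-1)+|\{t\in[D]:t>g,\ d_t=1\}|+|\{t\in[g]:d_t=-1\}|.$$

This equals $D(D-1)+w(u,v)-A_g$. In the same way,

$$f_{u,v}(g+D)=D(D-1)+w(u,v)+A_g.$$

Write $\Delta\psi=\psi(u)-\psi(v)$. By (2), the values of $A_g$ at the four slots of block $i$ are

$$\Delta\mathbf 1_{W_i},\qquad \Delta(\mathbf 1_{W_i}-\mathbf 1_{U_i}),\qquad -\Delta\mathbf 1_{U_i},\qquad 0.$$

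At the two single slots in $[D]$, we have $A_g=0$.

Thus $|A_g|\le2$. Moreover, $A_g=2$ exactly when $g=g_i$, $u\in W_i$ and $v\in U_i$ for some $i$. Likewise, $A_g=-2$ exactly when $g=g_i$, $u\in U_i$ and $v\in W_i$ for some $i$. ∎

**Lemma 15.** *If the system has a realization, then $\overline{\mathrm{cr}}(G)\le Q$.*

*Proof.* Choose angles $0=\theta_1<\dots<\theta_D<\pi$ with $\theta_{t^*}=\pi/2$ and $K_i\subset(\theta_{g_i},\theta_{g_i+1})$ for every $i$. Put $\theta_{t+D}=\theta_t+\pi$. Place the terminals of slot $t$ on the unit circle, in order and very close to the angle $\theta_t$.

Place their copies at the same angles on the circle of radius two. Draw each bundle close to the corresponding prism edge and outside the convex hull of the terminals. The frame then has no crossings.

Shrink the realization into a tiny neighborhood of the origin. Let $u$ be higher than $v$, with the direction from $v$ to $u$ in $K_i$ and with $(v,u)$ passing test $i$. Then $u$ lies in sector $g_i$ of $v$. The line $vu$ separates the terminals of slots $g_i+1,\dots,g_i+D$ from all other terminals.

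Seen from $v$, an edge from $u$ to a terminal $a$ sweeps monotonically through an angle smaller than $\pi$, from the direction of $u$ to that of $a$. It stays inside the unit disk. It therefore crosses exactly those edges at $v$ whose directions lie strictly within this angle.

So every bound in (3) is attained. By Lemma 14, the pair has $f_{u,v}(g_i)=Q(u,v)$ crossings, and the total is $Q$. No vertex lies on a non-incident edge, so a small perturbation gives general position without changing the crossings. ∎

**Lemma 16.** *If $\mathrm{cr}(G)\le Q$, then the system has an ordering.*

*Proof.* Take a drawing with $\mathrm{cr}(G)$ crossings and view it on the sphere. Each bundle contains a path that is involved in no crossing. These paths form an uncrossed subdivision of the prism.

The prism is 3-connected, so its faces are bounded by its two long cycles and its quadrilaterals. Only the face bounded by the terminal cycle is incident with more than two terminals. Hence every vertex of $P$, with all its edges, is drawn in this face. After a reflection if necessary, we are in the situation of Lemma 14.

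By (3) and Lemma 14, each pair $\{u,v\}\subseteq P$ contributes at least $Q(u,v)$ crossings. Since the total is at most $Q$, equality holds for every pair. Consequently, for all distinct $u,v\in P$:

1. the sector $g$ of $v$ that contains $u$ satisfies $f_{u,v}(g)=Q(u,v)$;
2. each edge at $u$ attains its bound in (3).

Let $t\in\{1,t^*\}$, so that slots $t$ and $t+D$ are both single. Let $\Pi_t(u)$ be the two-edge path joining their terminals through $u$.

By item 2, each edge of $\Pi_t(u)$ follows the unique shortest route through the sectors of $v$ to its terminal. This route crosses only edges to slots strictly between the starting sector and the target slot, of which there are at most $D-1$. In particular, it crosses neither the edge to the target slot nor the edge to the opposite slot.

Thus $\Pi_t(u)$ and $\Pi_t(v)$ meet only in their endpoints. The paths $\Pi_t(u)$, for $u\in P$, are therefore linearly ordered across the disk.

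Using $t=1$, write $v<_yu$ if $u$ lies in one of the sectors $1,\dots,D$ of $v$. Using $t=t^*$, write $u<_xv$ if $u$ lies in one of the sectors $t^*,\dots,t^*+D-1$ of $v$. By the previous paragraph, both relations are linear orders.

Suppose $v<_yu$. By item 1 and Lemma 14, the vertex $u$ lies in a sector $g_i$ of $v$ such that $(v,u)$ passes test $i$. This is a left test exactly when $g_i>t^*$, that is, exactly when $u<_xv$. So the two orders form an ordering. ∎

### 3.3 From Formulas to Tests

We may assume that every clause of $\varphi$ has exactly three literal occurrences, with repetitions allowed, and that every variable occurs at most four times. To achieve this, first pad the clauses. Then replace the occurrences of each variable $\xi$ by new variables $\xi_1,\dots,\xi_j$ and add the clauses $(\neg\xi_i\vee\xi_{i+1}\vee\xi_{i+1})$ cyclically. The size grows by a constant factor.

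***Encoding Satisfiability by Two Orders.*** The set $P$ has points of two *kinds*:

- two *base points* $o^-,o^+$ for each literal occurrence $o$;
- three *connectors* $c_0,c_1,c_2$ for each clause.

The base points of a variable form a *row*, and the three connectors of a clause form a row as well. The six base points and three connectors of a clause form a *column*. Each row and each column has at most nine points.

Consider the following rules for linear orders $<_x,<_y$ on $P$.

- **(R1)** If $o$ and $\bar o$ are occurrences of the same variable with opposite signs, then $o^+<_y\bar o^-$.
- **(R2)** For every occurrence $o$, we have $o^-<_yo^+$ or $o^-<_xo^+$.
- **(R3)** For every clause with occurrences $o_0,o_1,o_2$, we have $o_t^+<_xc_t<_xo_{t+1}^-$ for all $t\in\mathbb Z_3$.

**Lemma 17.** *The formula $\varphi$ is satisfiable if and only if some pair of linear orders obeys (R1)–(R3).*

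*Proof.* $(\Leftarrow)$: Call $o$ *active* if $o^-<_yo^+$. Two active occurrences of one variable with opposite signs would give, by (R1), the cycle

$$o^-<_yo^+<_y\bar o^-<_y\bar o^+<_yo^-.$$

So some assignment makes all active occurrences true.

If a clause had $o_t^-<_xo_t^+$ for all $t$, then (R3) would give a cycle in $<_x$. By (R2), every clause therefore has an active occurrence.

$(\Rightarrow)$: Fix a satisfying assignment. Order the row of a variable from bottom to top as follows:

1. the points $o^+$ of its false occurrences;
2. the points $o^-$ of its true occurrences;
3. the points $o^+$ of its true occurrences;
4. the points $o^-$ of its false occurrences.

This ensures (R1) and makes every true occurrence active. Order the rows of connectors arbitrarily.

In each clause, pick a true occurrence $o_t$ and order the column from left to right as

$$o_t^+,\ c_t,\ o_{t+1}^-,\ o_{t+1}^+,\ c_{t+1},\ o_{t+2}^-,\ o_{t+2}^+,\ c_{t+2},\ o_t^-.$$

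This ensures (R3). It also ensures (R2), since $o_t$ is active and the other two occurrences satisfy $o^-<_xo^+$. Concatenate the rows to obtain $<_y$, and the columns to obtain $<_x$. ∎

***Labels and Addresses.*** The *label* of a base point records four items: the index in $[4]$ of its occurrence among the occurrences of its variable, the sign of the literal, its position $t$ in the clause, and its superscript. The label of a connector $c_t$ is $t$. The set $\Lambda$ of possible labels has constant size. Labels are distinct within each row and within each column.

Violations of the rules can be recognized from labels. For $s\in\{\text{right},\text{left}\}$, call $(\mu,\lambda,s)$ *row-forbidden* if one of the following holds:

- $\lambda$ has superscript $+$, $\mu$ has superscript $-$, and their literal signs are opposite;
- $s=\text{right}$, $\lambda$ has superscript $-$, and $\mu$ is the same label with superscript $+$.

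Let $u<_yv$ lie in one row, with labels $\mu,\lambda$, and let $v$ be on side $s$ of $u$ with respect to $<_x$. Then this pair violates (R1) or (R2) exactly when $(\mu,\lambda,s)$ is row-forbidden.

Call $(\mu,\lambda)$ *column-forbidden* if, for some $t$, one of the following holds:

- $\mu$ is the label of a connector $c_t$, and $\lambda$ is the label of a point $o_t^+$;
- $\mu$ is the label of a point $o_{t+1}^-$, and $\lambda$ is the label of a connector $c_t$.

Two points $u<_xv$ of one column, with labels $\mu,\lambda$, violate (R3) exactly when $(\mu,\lambda)$ is column-forbidden.

Finally, give the rows distinct addresses in $\{0,1\}^L$, where $L=O(\log|\varphi|)$. Do the same for the columns.

***The Tests.*** We use two ordered lists of *levels*.

- The *$x$-levels* begin with $L$ address levels, one for each bit of a column address.
- The *$y$-levels* begin with $2L$ address levels $(\kappa,b)$, one for each kind $\kappa$ and each bit $b$ of a row address.

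Both lists continue with the *label levels* $(r,\lambda)\in[9]\times\Lambda$, sorted by increasing $r$, with ties broken in a fixed way. Number each list from $1$, and let $J$ be the length of the longer one.

Put $\varepsilon=1/100$ and $\delta=\varepsilon^{2J}$. Associate with $y$-level $j$ and $x$-level $i$ the intervals

$$F_j=[\delta^j,\ 4\delta^{j-1/2}],\qquad T_i=[\varepsilon^{-i}/4,\ 4\varepsilon^{-i}].$$

They are pairwise disjoint. The $F_j$ lie below $1$ and the $T_i$ lie above $1$.

For each of these intervals and each side $s$, consider the upward directions on side $s$ whose absolute slope lies in the interval. These directions form a closed interval of angles. We assign to it one test $(U,W)$ of side $s$, as follows.

- **(a) Address $y$-level $(\kappa,b)$.** The set $U$ consists of the points of kind $\kappa$ with row bit $b$ equal to $0$. The set $W$ consists of those with row bit $b$ equal to $1$.
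- **(b) Label $y$-level $(r,\lambda)$.** The set $W$ consists of the points with label $\lambda$. The set $U$ consists of the points of the same kind as $\lambda$ whose label $\mu\ne\lambda$ is such that $(\mu,\lambda,s)$ is not row-forbidden.
- **(c) Address $x$-level $i$.** For $s=\text{right}$, the set $U$ consists of the base points with column bit $i$ equal to $0$, and $W$ of the connectors with this bit equal to $1$. For $s=\text{left}$, exchange $0$ and $1$.
- **(d) Label $x$-level $(r,\lambda)$.** Let $E$ be the set of points with label $\lambda$. Let $E'$ be the set of points whose label $\mu$ is such that $(\mu,\lambda)$ is not column-forbidden. For $s=\text{right}$, the set $U$ consists of the base points in $E'$, and $W$ of the connectors in $E$. For $s=\text{left}$, exchange $E$ and $E'$.

In all cases, $U$ and $W$ are disjoint. Listing the tests in the order of their angles gives a direction system with $h\le4J=O(\log|\varphi|)$.

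**Lemma 18.** *If this system has an ordering, then $\varphi$ is satisfiable.*

*Proof.* Let $u<_yv$ lie in one row. They have the same kind and row address, so $(u,v)$ can pass only tests of form (b). It passes one whose side agrees with $<_x$. Hence the pair violates neither (R1) nor (R2).

Now consider a base point and a connector in one column. They have different kinds and the same column address. In either order, they can therefore pass only tests of form (d). They pass one whose side agrees with $<_x$, so they do not violate (R3).

All three rules hold, and Lemma 17 applies. ∎

**Lemma 19.** *If $\varphi$ is satisfiable, then the system has a realization.*

*Proof.* Take orders obeying (R1)–(R3). We assign coordinates on widely separated scales, in the spirit of the stretched grid [5].

Let $u$ be a point of kind $\kappa$ and label $\lambda$. We say that $u$ *occupies* the following levels:

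- the address $x$-levels at which its column address has a $1$;
- the $x$-level $(r,\lambda)$, where $u$ is the $r$-th point of its column from the right;
- the address $y$-levels $(\kappa,b)$ for which its row bit $b$ is $1$;
- the $y$-level $(r',\lambda)$, where $u$ is the $r'$-th point of its row from the top.

Place $u$ at

$$X(u)=\sum_{i\text{ occupied}}\varepsilon^i,\qquad Y(u)=[u\text{ is a connector}]+\sum_{j\text{ occupied}}\delta^j,$$

where the sums range over $x$-levels and $y$-levels, respectively.

For two distinct points, let $i$ be the first $x$-level occupied by exactly one of them. That point lies farther right, by an amount in $[\varepsilon^i/2,\,2\varepsilon^i]$. If their columns differ, then $i$ is an address level. Otherwise, $i$ is the label level of the point that is later in $<_x$. Thus the placement respects $<_x$ within columns.

Similarly, for two points of the same kind, let $j$ be the first $y$-level occupied by exactly one of them. That point is higher, by an amount in $[\delta^j/2,\,2\delta^j]$, and the placement respects $<_y$ within rows. Every connector is higher than every base point, by an amount in $[1/2,2]$.

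The rules compare points only within rows and columns, so the placement obeys them. Now let $v$ be higher than $u$, and let $s$ be the side of $u$ on which $v$ lies.

*Case 1: the points have the same kind.* Their horizontal distance lies in $[\varepsilon^J/2,\,2\varepsilon]$, so their absolute slope lies in $F_j$.

- If their rows differ, then $j$ is an address level of their kind at which $u$ has bit $0$ and $v$ has bit $1$. They pass its test (a).
- If they share a row, then $j$ is the label level of $v$. Their labels are distinct and, by (R1) and (R2), not row-forbidden for side $s$. They pass its test (b) of side $s$.

*Case 2: $u$ is a base point and $v$ is a connector.* Their absolute slope lies in $T_i$.

- If their columns differ, then $i$ is an address level, and the point farther right has bit $1$ there while the other has bit $0$. They pass its test (c) of side $s$.
- If they share a column, then $i$ is the label level of the point farther right. By (R3), their labels in left-to-right order are not column-forbidden. They pass its test (d) of side $s$.

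In every case, the direction from $u$ to $v$ lies in the interval of a test passed by $(u,v)$. ∎

### 3.4 Combining the Two Steps

**Theorem 3 (restated).** *From $\varphi$ one can construct in polynomial time a bipartite graph $G$, with at least $|\varphi|$ vertices and vertex cover number $O(\log|\varphi|)$, and an integer $Q$, such that $\overline{\mathrm{cr}}(G)\le Q$ if $\varphi$ is satisfiable and $\mathrm{cr}(G)>Q$ otherwise.*

*Proof.* Apply the construction of Section 3.2 to the system of Section 3.3. The graph has at least $|P|\ge|\varphi|$ vertices and a vertex cover of size $O(h)=O(\log|\varphi|)$.

If $\varphi$ is satisfiable, Lemmas 19 and 15 give $\overline{\mathrm{cr}}(G)\le Q$. If $\mathrm{cr}(G)\le Q$, Lemmas 16 and 18 show that $\varphi$ is satisfiable. ∎

*Proof of Corollary 4.* Since $\mathrm{cr}(G)\le\overline{\mathrm{cr}}(G)$, Theorem 3 is a reduction to both problems. This gives NP-hardness for $k=O(\log n)$.

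A 3-CNF formula on $\nu$ variables has $O(\nu^3)$ distinct clauses, so the reduction gives $k=O(\log\nu)$. An algorithm with running time $2^{2^{o(k)}}n^{O(1)}$ would then solve 3-SAT in time $2^{\nu^{o(1)}}$, contradicting ETH.

Both problems can be solved in time exponential in a polynomial of the input size: $\mathrm{cr}$ because it is in NP, and $\overline{\mathrm{cr}}$ by enumerating order types. A kernel of size $2^{o(k)}$ would therefore give an algorithm of the kind just excluded. ∎

## 4 Concluding Remarks

Under ETH, the optimal dependence on the vertex cover number for computing the rectilinear crossing number is $2^{2^{\Theta(k)}}$. Our lower bound applies to every graph parameter that lies between $\mathrm{cr}$ and $\overline{\mathrm{cr}}$, such as the monotone and the pseudolinear crossing numbers.

For the ordinary crossing number, it remains to decide whether the upper bound $2^{2^{O(k)}}$ can be achieved as well. With curved edges, vertices with a common neighborhood can have $2^{\Theta(k\log k)}$ different rotations, whereas a straight-line drawing has at most $k^4$ cells. For the rectilinear crossing number, one may ask whether graphs with a logarithmic vertex cover already give $\exists\mathbb R$-hardness. Our reduction uses only two linear orders and does not show this.

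Finally, the averaging in Lemma 10 depends on the objective being a sum. It does not control the largest number of crossings on a single edge. Is the rectilinear local crossing number fixed-parameter tractable in the vertex cover number alone?
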